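# A short proof of the Huang–Loh–Sudakov theorem on hypergraph matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Loh and Sudakov proved that if $t<n/(3k^2)$, then a $k$-uniform hypergraph on $n$ vertices without $t$ disjoint edges has at most $\binom nk-\binom{n-t+1}{k}$ edges. We give a proof in less than a page by applying König's theorem to one random bipartite graph. It uses no shifting, no shadows and no rainbow matchings. It works for all $n\ge k(2k-1)(t-1)$ and also identifies the extremal hypergraph.

## 1. Introduction

A *$k$-graph* $H$ on a vertex set $V$ is a family of $k$-element subsets of $V$, called edges. A *matching* is a set of pairwise disjoint edges, and $\nu(H)$ is the largest size of a matching. We write $H-v$ for the $k$-graph on $V\setminus\{v\}$ formed by the edges that avoid $v$.

Erdős [4] conjectured that if $|V|=n\ge k(s+1)$ and $\nu(H)\le s$, then
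$$|H|\le\max\left\{\binom{k(s+1)-1}{k},\ \binom nk-\binom{n-s}{k}\right\}.$$
We prove the following case of the conjecture.

**Theorem.** *Let $k\ge1$, $s\ge0$ and $n\ge k(2k-1)s$ be integers. Every $k$-graph $H$ on $n$ vertices with $\nu(H)\le s$ satisfies*
$$|H|\le\binom nk-\binom{n-s}{k}.\tag{1}$$
*Equality holds if and only if $H$ consists of all $k$-sets that meet a fixed set of $s$ vertices.*

If $1\le t<n/(3k^2)$ and $s=t-1$, then $n>3k^2t>k(2k-1)s$. So the Theorem contains the main theorem of Huang, Loh and Sudakov [9, Theorem 1.2] for all values of the parameters.

### Previous results

Erdős [4] proved (1) for $n$ sufficiently large in terms of $k$ and $s$. It was later proved in the following ranges.

| Authors | Range |
|---|---|
| Bollobás, Daykin and Erdős [1] | $n>2k^3s$ |
| Huang, Loh and Sudakov [9] | $n>3k^2(s+1)$ |
| Frankl, Łuczak and Mieczkowska [8] | $n>2k^2s/\log k$ |
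| Frankl [5] | $n\ge(2k-1)s+k$ |
| Frankl and Kupavskii [7] | $n\ge(5k-2)s/3$ and $s\ge s_0$ |
| Cao, Liu and Zhang [2] | $n\ge(k+1)s$ and $s\ge s_0(k)$ |

In a recent preprint, Chi, Sun and Wang [3] prove the conjecture for all $n\ge k(s+1)$ when $s\ge s_0(k)$. The preprint [11] announces the full conjecture. I have not verified it, and the later papers [2, 3] treat the general case as open.

The results of [2, 3, 7] have long proofs and require $s$ to be large. The simplest earlier proofs I know that cover the range of [9] are the following, and all of them rest on shifting.

- The proof in [9] uses two shifting lemmas and a double induction to obtain a rainbow matching lemma for families of different uniformities. It then splits into three cases according to the degree sequence.
- The proof in [8] passes to a shifted hypergraph and estimates its size from the resulting structure.
- The proof in [5] combines shifting and induction with two auxiliary theorems. One is the shadow inequality $s|\partial H|\ge|H|$, and the other is an inequality for nested families with no rainbow matching.

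### What is new

The contribution is the proof. The range in the Theorem is larger than that of [9], but Frankl's linear range [5] is larger still. The proof needs none of the tools just listed and no earlier result about hypergraphs. Its only input is a textbook fact about graphs, whose standard proof is recalled in the Appendix.

**König's theorem** [10]. *If a bipartite graph has no $s+1$ disjoint edges, then some set of at most $s$ vertices meets all its edges.*

Two ingredients are borrowed. The vertex-deletion induction goes back to Erdős [4], and the form used in Case 1 below appears in [6]. Frankl [5] applied König's theorem to a bipartite graph with random disjoint $(k-1)$-sets on one side. There, the other side corresponds to the first $s+1$ vertices of a shifted hypergraph.

The new step is to choose that other side at random too, and to give it exactly $ks$ vertices. The bipartite graph then samples all $k$-sets uniformly, and the degrees on both sides are at most $ks$. This bounds the whole hypergraph at once.

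## 2. Proof of the Theorem

The cases $k=1$ and $s=0$ are trivial, as is the "if" part of the equality statement. Let $k\ge2$ and $s\ge1$, and use induction on $s$.

**Case 1: $\nu(H-v)\le s-1$ for some vertex $v$.**

At most $\binom{n-1}{k-1}$ edges contain $v$. The induction hypothesis applies to $H-v$ because $n-1\ge k(2k-1)(s-1)$. Hence
$$|H|\le\binom{n-1}{k-1}+\binom{n-1}{k}-\binom{n-s}{k}=\binom nk-\binom{n-s}{k}.$$
If equality holds, then $H$ contains every $k$-set through $v$, and $H-v$ consists of all $k$-subsets of $V\setminus\{v\}$ meeting some $(s-1)$-set $S$. So $H$ consists of all $k$-sets meeting $S\cup\{v\}$.

**Case 2: $\nu(H-v)=s$ for every vertex $v$.**

For each $v$, let $U_v$ be the union of $s$ disjoint edges that avoid $v$. Then $|U_v|=ks$ and $v\notin U_v$. Every edge of $H$ meets $U_v$, because $\nu(H)\le s$.

Put $q=\lfloor n/k\rfloor$. Since $q\ge(2k-1)s$, we have
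$$ks+(k-1)(q+s)=(2k-1)s+(k-1)q\le kq\le n.$$
So we can order the vertices uniformly at random and cut off consecutive disjoint blocks $A,B_1,\dots,B_{q+s}$, with $|A|=ks$ and $|B_j|=k-1$ for each $j$. Let $G$ be the bipartite graph with sides $A$ and $\{B_1,\dots,B_{q+s}\}$ in which
$$v\in A\text{ is joined to }B_j\quad\Longleftrightarrow\quad\{v\}\cup B_j\in H.$$

*Every degree in $G$ is at most $ks$.* For $B_j$, this holds because $|A|=ks$. For $v\in A$, it holds because the neighbours of $v$ are pairwise disjoint sets, each of which meets $U_v$.

Disjoint edges of $G$ give disjoint edges of $H$, so $G$ has no $s+1$ disjoint edges. By König's theorem, at most $s$ vertices of $G$ meet all its edges. Thus $G$ always has at most $ks\cdot s$ edges.

By symmetry, each of the $ks(q+s)$ sets $\{v\}\cup B_j$ is a uniformly random $k$-set. So the expected number of edges of $G$ is $ks(q+s)\,|H|/\binom nk$. It follows that
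$$|H|\le\frac{s}{q+s}\binom nk.\tag{2}$$

Finally, count the $k$-sets that have at most one vertex in a fixed $s$-set. Since $0<n-s-k+1\le n-k<kq$, we get
$$\binom nk\ \ge\ \binom{n-s}{k}+s\binom{n-s}{k-1}
=\left(1+\frac{ks}{n-s-k+1}\right)\binom{n-s}{k}
\ >\ \frac{q+s}{q}\binom{n-s}{k}.$$
Thus $\binom{n-s}{k}<\frac{q}{q+s}\binom nk$. Adding this to (2) gives $|H|+\binom{n-s}{k}<\binom nk$, which is (1) with strict inequality. ∎

## 3. Why the argument works

Averaging over $q$ random disjoint $k$-sets shows immediately that the density of $H$ is at most $s/q$. This just misses (1), whereas the bound $s/(q+s)$ suffices.

Using blocks of size $k-1$ in place of $k$ frees $q$ vertices. When $q\ge(2k-1)s$, these are enough for $s$ extra blocks and for a common pool $A$ of $ks$ vertices from which the blocks are completed to $k$-sets. In Case 2, König's theorem shows that an average vertex of the pool completes at most $s$ blocks to edges. So the numerator stays $s$, while the denominator grows from $q$ to $q+s$.

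## Appendix: the standard proof of König's theorem

Let $M$ be a maximum matching in a bipartite graph with sides $X$ and $Y$. Direct the edges of $M$ from $Y$ to $X$, and all other edges from $X$ to $Y$. Let $Z$ consist of the unmatched vertices of $X$ and all vertices reachable from them by directed paths. Put $C=(X\setminus Z)\cup(Y\cap Z)$.

Consider an edge $xy$ with $x\in X\cap Z$. If $xy\notin M$, then $y$ is reached from $x$. If $xy\in M$, then $x$ can only have been reached from $y$. In both cases $y\in Z$, so $C$ meets every edge.

Every vertex of $C$ is matched: the unmatched vertices of $X$ lie in $Z$, and switching along a directed path to an unmatched vertex of $Y\cap Z$ would enlarge $M$. No edge $xy\in M$ has both ends in $C$, because $y\in Y\cap Z$ forces $x\in Z$. Hence $|C|\le|M|$. ∎
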